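\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage[bookmarksopen,final]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rk}[equation]{Remark}
\newtheorem{question}[equation]{Question}
\newtheorem{eg}[equation]{Example}
\newtheorem{con}[equation]{Construction}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bZ}{\mathbb{Z}}
\DeclareMathOperator{\Map}{Map}
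\newcommand{\xra}{\xrightarrow}
\newcommand{\xla}{\xleftarrow}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sm}{\wedge}
\newcommand{\iso}{\cong}

\title{Commutative functors with smash product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Functors with smash product (FSPs) are the monoids for a convolution
  product of continuous functors on finite complexes, and they model
  all associative ring spectra. We show that the commutative ones are
  severely restricted. A connective commutative FSP in which a single
  $p$-primary element of Hopf invariant one vanishes is $p$-locally a
  generalized Eilenberg--Mac\,Lane spectrum, and a commutative FSP with
  non-trivial $K(1)$-homology detects the $p$-primary complex
  $e$-invariant. Hence topological $K$-theory, complex cobordism and
  topological modular forms can be modeled neither by commutative FSPs
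  nor by commutative $\Gamma$-rings. We also show that the convolution
  product is not fully homotopical, and we use this to prove that
  commutative FSPs admit no model structure whose weak equivalences are
  the stable equivalences. This settles a problem left open by Mandell,
  May, Schwede and Shipley.
\end{abstract}
\maketitle

\section{Introduction}

A convolution product in the sense of Day \cite{Day} serves homotopy
theory best when it has two properties. It should be \emph{fully
homotopical}, that is, preserve weak equivalences between arbitrary
objects, and its strictly commutative monoids should model all
$E_\infty$ objects. Building on \cite{SaSl, NiSa}, Sagave and Schwede
\cite{SaSw} show that the box product of $\cI$-spaces has both
properties, and that every presentably symmetric monoidal
$\infty$-category has some model with both. They point out that the
first property was not known for any of the familiar models of spectra.

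One of these models is the category of \emph{$\cW$-spaces}, the based
continuous functors from finite complexes to spaces. Its convolution
product goes back to Lydakis, who introduced it for $\Gamma$-spaces and
for simplicial functors \cite{LydGamma, LydSF}. The monoids for this
product are B\"okstedt's \emph{functors with smash product}, or
\emph{FSPs} \cite{Bok}. Mandell, May, Schwede and Shipley \cite{MMSS}
prove that FSPs have the same homotopy theory as symmetric and
orthogonal ring spectra. In the commutative case their comparison
covers only symmetric and orthogonal ring spectra, and they leave open
whether commutative FSPs form a model category at all.

The closest earlier result that we know of concerns the special case of
commutative $\Gamma$-rings \cite{SchGamma}. Lawson \cite{Law} shows that
the Dyer--Lashof operations of positive degree vanish on their zeroth
homology, so that the free $E_\infty$ ring on a class of degree zero is
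not a commutative $\Gamma$-ring. This condition holds automatically for
a connective $E_\infty$ ring with $\pi_0=\bZ$. It therefore says nothing
about topological $K$-theory or complex cobordism.

In this paper we show that the smash product of $\cW$-spaces has neither
of the two properties, and that the second one fails for the most
prominent commutative ring spectra.

\subsection*{Connective ring spectra}
By the \emph{Hopf classes} at a prime $p$ we mean the stable classes
$\eta$, $\nu$ and $\sigma$ if $p=2$, and the class
$\alpha_1\in\pi_{2p-3}\bS$ if $p$ is odd. A \emph{generalized
Eilenberg--Mac\,Lane spectrum} is a spectrum that is equivalent to a
product of shifted Eilenberg--Mac\,Lane spectra. Our first main result
is the following dichotomy.

\begin{theorem}\label{thm:Hopf}
  Let $R$ be a connective commutative FSP and $p$ a prime. If one of the
  Hopf classes at $p$ maps to zero in $\pi_*R_{(p)}$, then $R_{(p)}$ is
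  a generalized Eilenberg--Mac\,Lane spectrum. If this happens at every
  prime, then $R$ is a generalized Eilenberg--Mac\,Lane spectrum.
\end{theorem}

By a theorem of Steinberger \cite[Chapter III]{BMMS}, an $E_\infty$ ring
in which $p$ vanishes is a generalized Eilenberg--Mac\,Lane spectrum.
Theorem~\ref{thm:Hopf} says that in a connective commutative FSP, the
other elements of Adams filtration one behave like $p$. It can also be
viewed as a stable analog of Moore's theorem that connected commutative
topological monoids are products of Eilenberg--Mac\,Lane spaces. In many
cases it excludes a spectrum regardless of the choice of multiplication.

\begin{cor}\label{cor:examples}
  None of the spectra $ku$, $ko$, $\mathit{tmf}$, $MU$, $\mathit{MSU}$,
  $\mathit{MSp}$, $\mathit{MSO}$, $\mathit{MSpin}$ and
  $\mathit{MString}$, and none of the Postnikov sections
  $\tau_{\leq n}\bS$ with $1\leq n\leq 6$, is equivalent to the
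  underlying spectrum of a commutative FSP or of a commutative
  $\Gamma$-ring.
\end{cor}

\subsection*{Periodic ring spectra}
Our second result needs no connectivity hypothesis. It involves Adams'
complex $e$-invariant $e_\bC\colon\pi_{2n-1}\bS\to\bQ/\bZ$ \cite{AdJ}
and the first Morava $K$-theory $K(1)$ at $p$.

\begin{theorem}\label{thm:e-invariant}
  Let $R$ be a commutative FSP and $p$ a prime with $K(1)_*R\neq 0$.
  Then every element of $\pi_{2n-1}\bS$ whose complex $e$-invariant has
  order divisible by $p$ has non-zero image in $\pi_*R_{(p)}$.
\end{theorem}

In particular $KU$, $KO$ and the Morava $E$-theories of positive height
are not commutative FSPs, not even after localization at a prime.

Both theorems come from one observation. Unlike an orthogonal spectrum,
a $\cW$-space can be evaluated on the quotient map $S^V\to S^V/C_p$ of a
representation sphere. We use this to show that for a commutative FSP,
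$p$ times the Tate-valued Frobenius of a cohomology class lifts to the
homotopy fixed points; see Theorem~\ref{thm:divisibility} and
Remark~\ref{rk:Tate}.

\subsection*{Homotopy invariance and model structures}
The results so far would still allow commutative FSPs to have a good
homotopy theory of their own. We show that they do not. The reason is the
following failure of homotopy invariance, which involves no point-set
pathology.

\begin{theorem}\label{thm:not-homotopical}
  There is a $\Gamma$-space $Y$ of simplicial sets with weakly
  contractible values such that $Y\sm Y$ is not stably contractible.
  The smash products of $\Gamma$-spaces and of $\cW$-spaces are not
  fully homotopical for the stable equivalences.
\end{theorem}

A family of examples of the same kind yields our last main result, which
answers the question from \cite{MMSS} for every possible choice of
cofibrations and fibrations.

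\begin{theorem}\label{thm:no-model}
  The category of commutative FSPs admits no model structure whose weak
  equivalences are the stable equivalences. In fact, its localization at
  the stable equivalences does not have binary coproducts.
\end{theorem}

\subsection*{Open questions}
We do not determine exactly which $E_\infty$ rings come from commutative
FSPs. Theorem~\ref{thm:Hopf} singles out the following case.

\begin{question}
  Is every $E_\infty$ algebra over $H\bZ$ equivalent to a commutative
  FSP? Is the unoriented cobordism spectrum $MO$?
\end{question}

The proof of Theorem~\ref{thm:no-model} uses $\cW$-spaces that do not
come from $\Gamma$-spaces, so it does not answer the next question.

\begin{question}
  Is there any model structure on commutative $\Gamma$-rings whose weak
  equivalences are the stable equivalences?
\end{question}

\subsection*{Organization}
Section~\ref{sec:power} establishes the divisibility property of power
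operations. We deduce Theorem~\ref{thm:Hopf} and
Corollary~\ref{cor:examples} from it in Section~\ref{sec:connective},
and Theorem~\ref{thm:e-invariant} in Section~\ref{sec:e}.
Section~\ref{sec:smash} computes the smash products of certain
contractible $\cW$-spaces and proves Theorem~\ref{thm:not-homotopical}.
This computation is applied in Section~\ref{sec:coproducts} to prove
Theorem~\ref{thm:no-model}.

\subsection*{Conventions}
Spaces are compactly generated and weak Hausdorff, a \emph{finite
complex} is a finite based CW complex, and $\Map$ denotes the space of
based maps. Some authors use the term FSP for symmetric or orthogonal
ring spectra; here it always refers to a functor on all finite
complexes. We impose none of the connectivity and convergence conditions
of \cite{Bok}. Smash products of $\cW$-spaces are formed on the
point-set level, whereas all constructions with spectra are derived.

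\section{Power operations in commutative FSPs}\label{sec:power}

In this section we recall the basic facts about $\cW$-spaces and prove
Theorem~\ref{thm:divisibility}. This is the only property of commutative
FSPs that enters Sections~\ref{sec:connective} and~\ref{sec:e}.

\begin{defn}
  Let $\cW$ be the category of based spaces that are homeomorphic to
  finite complexes. A \emph{$\cW$-space} is a based continuous functor
  from $\cW$ to based spaces. A \emph{commutative FSP} is a $\cW$-space
  $R$ with a unit $S^0\to R(S^0)$ and natural products
  $R(K)\sm R(K')\to R(K\sm K')$ that make it a lax symmetric monoidal
  functor.
\end{defn}

The following facts can be found in \cite{MMSS}. The convolution product
$\sm$ of $\cW$-spaces is a closed symmetric monoidal structure whose
unit $\bS$ is the inclusion functor and whose commutative monoids are
the commutative FSPs. It preserves colimits and smash products with
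based spaces in each variable, and
\begin{equation}\label{eq:representable}
  \Map(A,-)\sm\Map(B,-)\ \iso\ \Map(A\sm B,-)
\end{equation}
for $A$ and $B$ in $\cW$. By continuity, a $\cW$-space $X$ has natural
\emph{assembly maps} $X(K)\sm K'\to X(K\sm K')$. They make
$V\mapsto X(S^V)$ into an orthogonal spectrum $\bU X$. A morphism of
$\cW$-spaces is a \emph{stable equivalence} if $\bU$ takes it to a
$\pi_*$-isomorphism. For every $\cW$-space $X$ and every finite complex
$K$, the assembly maps form a $\pi_*$-isomorphism
\begin{equation}\label{eq:assembly}
  (\bU X)\sm K\ \xra{\ \sim\ }\ \bU\bigl(X(-\sm K)\bigr)\ ,
\end{equation}
see \cite[Proposition 17.6]{MMSS}. If $R$ is a commutative FSP, then
$\bU R$ is a commutative orthogonal ring spectrum and hence an
$E_\infty$ ring. We usually omit $\bU$ from the notation.

\begin{eg}\label{eg:FSPs}
  For a commutative ring $A$, the reduced linearization
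  $K\mapsto\tilde A[K]$ is a commutative FSP that models $HA$. Further
  examples are $K\mapsto M_+\sm K$ for a commutative topological monoid
  $M$, and $K\mapsto\Map(B_+,K)$ for a finite complex $B$. So both
  alternatives in Theorem~\ref{thm:Hopf} occur.

  Geometric realization and prolongation define a strong symmetric
  monoidal left adjoint from $\Gamma$-spaces to $\cW$-spaces that does
  not change the associated spectrum. In this way every commutative
  $\Gamma$-ring is a commutative FSP.
\end{eg}

We fix a prime $p$ and write $G=C_p$. For spectra $X$ and $X'$ with
$G$-action, we let $[X,X']^G=\pi_0F(X,X')^{hG}$ be the group of Borel
equivariant homotopy classes of maps. Spaces stand for their suspension
spectra, and $G$ acts trivially unless an action is specified.

\begin{con}[Equivariant classes]\label{con:classes}
  Let $X$ be a $\cW$-space and $K$ a finite based $G$-CW complex. Then
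  $G$ acts on $X(K)$ by functoriality, and this action is trivial if the
  action on $K$ is. The assembly maps are equivariant by naturality, so
  $X$ preserves $G$-homotopies. A based $G$-map $y\colon Z\to X(K)$ from
  a finite based $G$-CW complex determines an equivariant map from
  $\Sigma^\infty Z$ to the target of~\eqref{eq:assembly}, and hence a
  class
  \[ \langle y\rangle\ \in\ [Z,X\sm K]^G\ . \]
  This class is natural in $Z$ and $K$ and depends only on the
  $G$-homotopy class of $y$.
\end{con}

In the next two statements $V$ is a non-zero finite-dimensional unitary
representation of $G$ with $V^G=0$, so that $G$ acts freely on the unit
sphere $S(V)$. We write $q\colon S^V\to S^V/G$ for the quotient map and
$\pr$ for projections away from $S(V)_+$. The following map is a
Pontryagin--Thom collapse onto a neighborhood of a free orbit, with the
orbit as a parameter.

\begin{lemma}\label{lem:collapse}
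  There is a based $G$-map $c\colon S^V/G\sm S(V)_+\to S^V$ such that
  the suspension of $f=c\circ(q\sm S(V)_+)$ is $G$-homotopic to
  \[ \delta\sm\pr\colon S^1\sm S^V\sm S(V)_+\ \to\ S^1\sm S^V\ , \]
  where $\delta\colon S^1\to S^1$ has degree $p$.
\end{lemma}
\begin{proof}
  By the support of a based map we mean the open set of points that are
  not sent to the basepoint. Finitely many based maps with disjoint
  supports have a continuous \emph{union}, which agrees with each of
  them on its support and is constant elsewhere.

  We choose $0<\epsilon<1$ such that $|v-gv|>2\epsilon$ for all
  $v\in S(V)$ and all $g\neq 1$. For $g\in G$ and $s\in[0,1]$ we define
  $f_{g,s}\colon S^V\sm S(V)_+\to S^V$ by
  \[ f_{g,s}(w\sm v)\ =\ \frac{gw-sv}{1-s\,|gw-sv|/\epsilon} \]
  if $w\in V$ and the denominator is positive, and as the basepoint
  otherwise. These maps form a homotopy in $s$, and they are equivariant
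  because $G$ is abelian. We have $f_{g,0}=g\circ\pr$, and the action of
  $g$ is connected to the identity through $G$-linear unitary
  automorphisms of $V$. So $f_g=f_{g,1}$ is $G$-homotopic to $\pr$.

  The support of $f_g$ is given by $|w-g^{-1}v|<\epsilon$. These
  supports are disjoint, and we let $f$ be the union of the $f_g$. Since
  $f_g(hw\sm v)=f_{gh}(w\sm v)$ for $h\in G$, the map $f$ factors
  through a $G$-map $c$ as in the statement.

  We choose $p$ disjoint open arcs in $S^1$ away from the basepoint and
  let $\delta_g\colon S^1\to S^1$, for $g\in G$, be the associated
  collapse maps of degree one. Their union $\delta$ has degree $p$. The
  map $S^1\sm f$ is the union of the maps $S^1\sm f_g$. We deform these
  into $\delta_g\sm f_g$ and then into $\delta_g\sm\pr$. The supports
  stay disjoint during both steps, and the union of the maps
  $\delta_g\sm\pr$ is $\delta\sm\pr$.
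\end{proof}

\begin{prop}\label{prop:killed-by-p}
  Let $X$ be a $\cW$-space, $Z$ a finite complex with trivial action,
  and $n\geq 1$. Let $y\colon Z\to X(S^n\sm S^V)$ be a based $G$-map
  that is non-equivariantly null-homotopic. Then $p\langle y\rangle$
  restricts to zero in $[Z\sm S(V)_+,X\sm S^n\sm S^V]^G$.
\end{prop}
\begin{proof}
  The map $y'=X(S^n\sm q)\circ y\colon Z\to X(S^n\sm S^V/G)$ is
  null-homotopic. Since $G$ acts trivially on its source and target, it
  is equivariantly null-homotopic. We consider the composite
  \begin{align*}
    Z\sm S(V)_+\ \xra{y\sm S(V)_+}\ &X(S^n\sm S^V)\sm S(V)_+\\
    \to\ &X(S^n\sm S^V\sm S(V)_+)\ \xra{X(S^n\sm f)}\ X(S^n\sm S^V)\ .
  \end{align*}
  By the factorization of $f$ and the naturality of the assembly map, it
  factors equivariantly through $y'\sm S(V)_+$. So it is equivariantly
  null-homotopic. By Lemma~\ref{lem:collapse}, it is also $G$-homotopic
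  to $X(\delta'\sm S^V)\circ y\circ\pr$, where $\delta'$ is a self-map
  of $S^n$ of degree $p$. The naturality of
  Construction~\ref{con:classes} shows that the class of the latter map
  is the restriction of $p\langle y\rangle$.
\end{proof}

\begin{con}[Power operations]\label{con:power}
  Let $L$ be the reduced complex regular representation of $G$, so that
  $(S^{2d})^{\sm p}\iso S^{2d}\sm S^{dL}$. Let $E$ be an $E_\infty$
  ring, $Z$ a finite complex and $d\geq 0$. The \emph{total power} of a
  class $x\in\tilde E^{2d}(Z)$ is the class
  $P(x)\in[Z,E\sm S^{2d}\sm S^{dL}]^G$ of the composite
  \[ Z\ \xra{\text{diagonal}}\ Z^{\sm p}\ \xra{x^{\sm p}}\
    (E\sm S^{2d})^{\sm p}\ \xra{\text{multiply}}\
    E\sm S^{2d}\sm S^{dL}\ . \]
  Its underlying non-equivariant class is $x^p$. We write $\chi$ for the
  Euler class of $L$, that is, for the inclusion $S^0\to S^L$. Its
  powers sit in cofiber sequences
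  \begin{equation}\label{eq:Euler}
    S(jL)_+\ \to\ S^0\ \xra{\ \chi^j\ }\ S^{jL}\ .
  \end{equation}
  The $G$-linear unitary automorphisms of a representation form a
  connected group, so we may permute summands without introducing signs.
\end{con}

\begin{theorem}\label{thm:divisibility}
  Let $R$ be a commutative FSP, $Z$ a finite complex and
  $x\in\tilde R^{2d}(Z)$ with $d\geq 0$. Then there are an integer
  $a\geq 1$ and a class $w\in[Z,R\sm S^{2d}]^G$ such that
  \[ \chi^a\cdot\bigl(p\cdot P(x)-\chi^d\cdot w\bigr)\ =\ 0\ . \]
\end{theorem}
\begin{proof}
  Since $Z$ is finite, $x$ is represented by a map
  $\xi\colon Z\sm S^{2a}\to R(S^{2(a+d)})$ for some $a\geq 1$. We set
  $V=(a+d)L$. The diagonal of $Z$, the map $\xi^{\sm p}$ and the product
  of $R$ compose to a map
  \[ Z\sm S^{2a}\sm S^{aL}\ \to\ R(S^{2(a+d)}\sm S^V)\ , \]
  which is equivariant because $R$ is commutative. This is the usual
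  point-set description of the total power in the commutative orthogonal
  ring spectrum $\bU R$, so its class is $P(x)\sm S^{2a}\sm S^{aL}$.

  Let $y$ be the restriction of this map along
  $\chi^a\colon S^0\to S^{aL}$. Then $\langle y\rangle$ is the $2a$-fold
  suspension of $\chi^aP(x)$, and $y$ is non-equivariantly
  null-homotopic because $\chi^a$ is. By
  Proposition~\ref{prop:killed-by-p}, the class $p\chi^aP(x)$ vanishes
  on $Z\sm S(V)_+$. By~\eqref{eq:Euler}, it is the restriction along
  $\chi^{a+d}$ of an element $w$ of
  \[ [Z\sm S^V,R\sm S^{2d}\sm S^V]^G\ \iso\ [Z,R\sm S^{2d}]^G\ .\qedhere \]
\end{proof}

\begin{rk}\label{rk:Tate}
  Inverting $\chi$ turns homotopy fixed points into the Tate
  construction, and $\chi^{-d}P(x)$ is the image of $x$ under the
  Tate-valued Frobenius $\varphi\colon R\to R^{tG}$ of Nikolaus and
  Scholze \cite[Section IV.1]{NiSc}. So the theorem says that
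  $p\cdot\varphi(x)$ lifts to $R^{hG}$. For $R=\bS$ the class
  $\varphi(x)$ itself lifts, and for $R=H\bZ$ it is annihilated by $p$.
  For $KU$, the Frobenius of the inverse Bott class $\beta^{-d}$ has
  denominator $p^d$, and the conclusion fails for $d\geq 2$.
\end{rk}

\section{Connective commutative FSPs}\label{sec:connective}

In this section we prove Theorem~\ref{thm:Hopf}. We first show that the
vanishing of a Hopf class forces the transfer for $C_p$ to be trivial in
$R$-cohomology. The Kahn--Priddy theorem then provides a complex
orientation, whose $p$-series turns out to be divisible by $p$.

The transfer of the universal covering of $BG$ is a class $\tr(1)$ in
the unreduced stable cohomotopy group $\pi^0(BG)$. We write
$\tr(1)=p+t_p$, where
\[ t_p\colon\Sigma^\infty BG\ \to\ \bS \]
is the \emph{reduced transfer}. A map of spectra is \emph{phantom} if
its composite with every map from a finite spectrum is null.

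\begin{lemma}\label{lem:test}
  Let $R$ be an $E_\infty$ ring such that a Hopf class at $p$ maps to
  zero in the homotopy of $E=R_{(p)}$. Then for arbitrarily large $d$
  there are a finite complex $Z$, a class $x\in\tilde R^{2d}(Z)$ and a
  map $\ell\colon F(Z,E)\to\Sigma^{-2dp}E$ with $\ell(x^p)=1$.
\end{lemma}
\begin{proof}
  We let $Z_1$ be $\bC P^2$, $\mathbb HP^2$, $\mathbb OP^2$ or $\bC P^p$
  according to whether the Hopf class is $\eta$, $\nu$, $\sigma$ or
  $\alpha_1$. In each case $H^*(Z_1;\bZ)=\bZ[z]/(z^{p+1})$ for a class
  $z$ of even degree $2k$. There is a class
  $x_1\in\tilde E^{2k}(Z_1)$ that restricts to $1$ on the bottom cell.
  For $p=2$ this holds because the top cell is attached by the Hopf
  class. For odd $p$, the bottom cell splits off $\bC P^{p-1}$ stably
  and $p$-locally, since $\pi_i\bS_{(p)}=0$ for $0<i<2p-3$. The
  obstruction to extending the retraction over $\bC P^p$ is a multiple
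  of $\alpha_1$, so it vanishes in $E$.

  The multiplicative Atiyah--Hirzebruch spectral sequence now collapses
  and shows that $F(Z_1,E)$ is a free $E$-module on
  $x_1,x_1^2,\dots,x_1^p$. For $n\geq 1$ we take $Z=Z_1^{\sm n}$ and
  $d=kn$, and we let $x$ be the $n$-fold external power of $x_1$. Then
  $x^p$ is part of a basis of $F(Z,E)$, which provides $\ell$. After
  multiplication by an integer prime to $p$ the class $x$ lifts to $R$,
  and we rescale $\ell$ accordingly.
\end{proof}

\begin{prop}\label{prop:phantom}
  Let $R$ be a connective commutative FSP such that a Hopf class at $p$
  maps to zero in $\pi_*R_{(p)}$. Then the composite of $t_p$ with the
  unit $\bS\to R$ is phantom.
\end{prop}
\begin{proof}
  Every map from a finite spectrum to $\Sigma^\infty BG$ has $p$-power
  order, so it suffices to prove the claim for the unit of $E=R_{(p)}$.
  The lens spaces $B_d=S(dL)/G$ exhaust $BG$. We will show that the
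  image $t\in\tilde E^0(B_d)$ of $t_p$ vanishes for every $d\geq 1$ for
  which there are $Z$, $x$ and $\ell$ as in Lemma~\ref{lem:test}.

  The groups $E_{i,j}=[S^{2i},E\sm S^{jL}]^G$, for $i,j\in\bZ$, form a
  commutative bigraded ring with $\chi\in E_{0,1}$ and
  $E_{0,0}=E^0(BG)$. The map $\ell$ induces homomorphisms
  \[ \ell\colon[Z,E\sm S^{2d}\sm S^{jL}]^G\ \to\ E_{d(p-1),j} \]
  that commute with multiplication by $\chi$. The element
  $v=\ell(P(x))$ of $E_{d(p-1),d}$ has underlying class $\ell(x^p)=1$.
  So its $E$-linear extension $E\sm S^{2d(p-1)}\to E\sm S^{dL}$ is an
  equivalence of $E$-modules with $G$-action, and $v$ is a unit of
  $E_{*,*}$. We apply $\ell$ to the relation of
  Theorem~\ref{thm:divisibility} and divide by $v$. This gives
  \[ \chi^a\cdot(p-\chi^dw')\ =\ 0 \]
  for some $w'\in E_{0,-d}$. By~\eqref{eq:Euler}, the class
  $p-\chi^dw'$ lifts to $[S^0,E\sm S(aL)_+]^G$.

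  The sphere $S(aL)$ is a finite free $G$-CW complex. Since $E$ is
  connective, the groups $[S^0,E\sm G_+\sm S^i]^G\iso\pi_{-i}E$ vanish
  for $i>0$. So our class lifts further to the $0$-skeleton of $S(aL)$.
  The map
  \[ \pi_0E\ \iso\ [S^0,E\sm G_+]^G\ \to\ [S^0,E]^G\ =\ E^0(BG) \]
  is the transfer, and hence $p-\chi^dw'=h\cdot\tr(1)$ for some
  $h\in\pi_0E$. The class $\chi^d$ vanishes on $S(dL)$, so
  $p=h\cdot(p+t)$ holds in $E^0(B_d)=\pi_0E\oplus\tilde E^0(B_d)$. In
  other words,
  \[ (1-h)\cdot p\ =\ 0\qquad\text{and}\qquad h\cdot t\ =\ 0\ . \]

  The localization $E'=E[(1-h)^{-1}]$ is thus an $E_\infty$ ring in
  which $p=0$. By the Hopkins--Mahowald theorem, $H\bF_p$ is the free
  $E_2$ ring with $p=0$ \cite[Theorem 4.18]{MNN}, so the unit of $E'$
  factors through $H\bF_p$. Since $t$ comes from stable cohomotopy and
  $\tilde H^0(B_d;\bF_p)=0$, the class $t$ maps to zero in
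  $E'$-cohomology. As $B_d$ is finite, this means that $(1-h)^nt=0$ for
  some $n$. Together with $ht=0$ this gives $t=0$.
\end{proof}

The next step uses the Kahn--Priddy theorem in the following form
\cite{KP, AdKP}: for a connected finite complex $B$, every element of
$p$-power order in the finite group $[\Sigma^\infty B,\bS]$ factors
through $t_p$.

\begin{prop}\label{prop:orientation}
  Let $E$ be an $E_\infty$ ring such that the composite of $t_p$ with
  the unit of $E$ is phantom for every prime $p$. Then $E$ has a complex
  orientation, and its formal group law satisfies $[p](u)\equiv 0$
  modulo $p$ for every prime $p$.
\end{prop}
\begin{proof}
  By the Kahn--Priddy theorem, the unit induces the zero map
  $[\Sigma^\infty B,\bS]\to\tilde E^0(B)$ for every connected finite
  complex $B$. Let $H$ be the hyperplane bundle over $\bC P^n$, with
  $n\geq 1$. The cofiber of the bottom cell of the Thom spectrum of
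  $\bC-H$ is $\Sigma^2(\bC P^{n-1}_+)$. So the obstruction to an
  $E$-Thom class for $\bC-H$ is the image of a stable map
  $\Sigma(\bC P^{n-1}_+)\to\bS$. The source is a connected finite
  complex, so the obstruction vanishes. Hence $H$ is $E$-orientable as
  well, and a Thom class is an element of $\tilde E^2(\bC P^{n+1})$ that
  restricts to $1$ on $\bC P^1$. Such an element generates
  $E^*(\bC P^j)$ as an $E^*$-algebra for all $j\leq n+1$. The
  restriction maps between these rings are therefore surjective, and we
  obtain a complex orientation $u\in\tilde E^2(\bC P^\infty)$.

  We write $[p](u)=u\cdot g(u)$. By Quillen's formula
  \cite[Proposition 4.2]{Qui}, the series $g(u)$ maps to $\tr(1)$ in
  $E^0(BC_p)$. By hypothesis, $g(u)-p$ thus maps to zero in the
  cohomology of the lens space $S(\bC^m)/C_p$ for every $m$. The Gysin
  sequence of the circle bundle $S(\bC^m)/C_p\to\bC P^{m-1}$ shows that
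  \[ g(u)-p\ =\ u\cdot g(u)\cdot k(u)\qquad\text{in }E^*[u]/(u^m) \]
  for some polynomial $k(u)$. Since $1-uk(u)$ is invertible in this
  ring, $g(u)$ is divisible by $p$ modulo $u^m$. This holds for all $m$,
  which proves the claim.
\end{proof}

The following splitting criterion is presumably known, and we include a
proof for completeness.

\begin{lemma}\label{lem:GEM}
  Let $E$ be a complex oriented $E_\infty$ ring with $[p](u)\equiv 0$
  modulo $p$ for every prime $p$. Then $E$ is a generalized
  Eilenberg--Mac\,Lane spectrum.
\end{lemma}
\begin{proof}
  For $i\geq 1$ we set $m_i=p$ if $i+1$ is a power of a prime $p$, and
  $m_i=1$ otherwise. We recall from \cite[Part II]{AdBook} that elements
  $x_i\in\pi_{2i}MU$ are polynomial generators if and only if their
  Hurewicz images in $H_*MU=\bZ[b_1,b_2,\dots]$ are $\pm m_ib_i$ modulo
  decomposables. If $m_i=p$, then the coefficient $a_i$ of $u^{i+1}$ in
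  the universal $p$-series has Hurewicz image $\pm(p^{i+1}-p)b_i$ modulo
  decomposables. After replacing $x_i$ by $p^ix_i\pm a_i$, with the
  appropriate sign, we may assume that $x_i$ lies in the ideal generated
  by the coefficients of the $p$-series.

  The $E_\infty$ ring $A=E\sm MU$ has homotopy
  $E_*[b_1,b_2,\dots]$. The map $MU\to A$ from the second factor sends
  $x_i$ to $\pm m_ib_i+r_i$ with $r_i\in E_*[b_1,\dots,b_{i-1}]$. The
  formal group law classified by this map is isomorphic to the one
  coming from $E$, so all its $p$-series vanish modulo $p$. Hence the
  image of $x_i$ is divisible by $m_i$, and comparing coefficients shows
  that $r_i=m_ir_i'$ with $r'_i\in E_*[b_1,\dots,b_{i-1}]$. So $x_i$
  maps to $m_ic_i$, where the elements $c_i=\pm b_i+r_i'$ are again
  polynomial generators of $\pi_*A$ over $E_*$.

  Consequently there are $A$-linear maps $A/x_i\to A/c_i$ under $A$. We
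  form their smash product over $A$ and use that
  $MU/(x_1,x_2,\dots)\simeq H\bZ$ to obtain
  \[ E\ \to\ E\sm H\bZ\ \simeq\ A/(x_1,x_2,\dots)\ \to\
    A/(c_1,c_2,\dots)\ . \]
  The $c_i$ form a regular sequence with quotient $E_*$, so the
  composite is an equivalence. Thus $E$ is a retract of $E\sm H\bZ$, and
  therefore a generalized Eilenberg--Mac\,Lane spectrum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hopf}]
  By Proposition~\ref{prop:phantom}, the composite of $t_p$ with the
  unit of $R_{(p)}$ is phantom. The same holds for $t_l$ at every prime
  $l\neq p$, because maps from finite spectra to $\Sigma^\infty BC_l$
  have $l$-power order. So Proposition~\ref{prop:orientation} and
  Lemma~\ref{lem:GEM} apply to $R_{(p)}$. If a Hopf class vanishes at
  every prime, then they apply to $R$ itself.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
  The group $\pi_1$ vanishes for $ku$ and $MU$, the group $\pi_3$
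  vanishes for $ko$, $\mathit{MSU}$, $\mathit{MSp}$, $\mathit{MSO}$ and
  $\mathit{MSpin}$, and $\pi_7$ vanishes in the remaining cases. We use
  Theorem~\ref{thm:Hopf} with $p=3$ for $\mathit{MSO}$ and with $p=2$
  otherwise. None of the spectra is a generalized Eilenberg--Mac\,Lane
  spectrum at this prime: $\eta$ acts non-trivially on the homotopy of
  $\tau_{\leq n}\bS$, and the others have non-trivial $K(1)$-homology.
  The case of $\Gamma$-rings follows by Example~\ref{eg:FSPs}.
\end{proof}

\begin{rk}
  Lewis \cite{Lew} observed that a lax symmetric monoidal functor from
  spectra to spaces cannot give the correct infinite loop space of the
  sphere spectrum. Corollary~\ref{cor:examples} shows that such a
  functor cannot even be correct in the stable range. Indeed, let $U$ be
  a based continuous lax symmetric monoidal functor from orthogonal
  spectra to based spaces, and let $E$ be a commutative orthogonal ring
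  spectrum that models $MU$. Then $K\mapsto U(E\sm K)$ is a commutative
  FSP, so the spaces $U(E\sm S^n)$ do not form a spectrum equivalent to
  $MU$.
\end{rk}

\section{Commutative FSPs and the
  \texorpdfstring{$e$}{e}-invariant}\label{sec:e}

In this section we translate Theorem~\ref{thm:divisibility} into a
statement about Adams operations and prove
Theorem~\ref{thm:e-invariant}. The final step is a calculation in a
two-cell complex in the style of Adams and Atiyah \cite{AA}.

\begin{con}[Adams operations]
  Let $E$ be a $K(1)$-local $E_\infty$ algebra over $KU$, and let
  $\zeta$ be a primitive $p$-th root of unity. For a finite complex $Z$
  we have
  \[ [Z,E]^G\ =\ \tilde E^0(Z\sm BG_+)\ \iso\
    \tilde E^0(Z)\otimes\bZ[\lambda]/(\lambda^p-1)\ , \]
  where $\lambda$ is a faithful character of $G$. The total power in
  degree zero, followed by the substitution $\lambda\mapsto\zeta$, is a
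  natural operation
  \[ \psi\colon\tilde E^0(Z)\ \to\ \tilde E^0(Z)\otimes\bZ[\zeta]\ . \]
  It preserves external products. It is additive because the deviation
  of $P$ from additivity is a transfer, and hence a multiple of
  $1+\lambda+\dots+\lambda^{p-1}$. On classes that come from
  $\tilde K^0(Z)$ it is the Adams operation $\psi^p$; see \cite{At} and
  \cite[Chapter VIII]{BMMS}.
\end{con}

\begin{lemma}\label{lem:psi}
  Let $R$ be a commutative FSP, $E=L_{K(1)}(KU\sm R)$, and
  $\beta\in\pi_2KU$ the Bott class. For every finite complex $Z$ and
  every $x\in\tilde R^{2d}(Z)$ with $d\geq 0$, there is an $a\geq 1$
  such that $p^{a+1}\psi(\beta^dx)$ is divisible by $p^{a+d}$ in
  $\tilde E^0(Z)\otimes\bZ[\zeta]$.
\end{lemma}
\begin{proof}
  We push the relation of Theorem~\ref{thm:divisibility} forward along
  the $E_\infty$ map $R\to E$. The Thom isomorphisms of $K$-theory
  identify all the groups $[Z,E\sm S^{2d}\sm S^{jL}]^G$ with $[Z,E]^G$.
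  Under these identifications $\chi$ becomes
  $\prod_{i=1}^{p-1}(1-\lambda^i)$, which the substitution
  $\lambda\mapsto\zeta$ takes to $p$.

  The $p$-th smash power over $E$ of the Bott equivalence
  $E\sm S^{2d}\simeq E$ is an equivariant $E$-linear equivalence
  $E\sm S^{2d}\sm S^{dL}\simeq E$ that takes $P(x)$ to $P(\beta^dx)$. It
  differs from the Thom isomorphism by a unit of $E^0(BG)$. So the
  substitution takes $P(x)$ to a unit multiple of $\psi(\beta^dx)$, and
  the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:e-invariant}]
  We set $E=L_{K(1)}(KU\sm R)$ and $A=\pi_0E\otimes\bZ[\zeta]$. By
  hypothesis $K(1)_*E\neq 0$. An $E_\infty$ ring whose unit has finite
  additive order is $K(1)$-acyclic \cite[Proposition 4.2]{MNN}, so $p$
  is not nilpotent in $A$. For $z\in\pi_0E$, multiplication by $1-pz$ is
  a $K(1)$-equivalence of $E$, and hence an equivalence. So $p$ lies in
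  the Jacobson radical of $\pi_0E$, and thus in that of its finite
  extension $A$.

  Suppose that $\alpha\in\pi_{2n-1}\bS$ maps to zero in $\pi_*R_{(p)}$
  and that $p$ divides the order of $e_\bC(\alpha)$. After multiplying
  by an integer prime to $p$, we may assume that $\alpha$ maps to zero
  in $\pi_*R$. For large $k$ we can form the complex
  $C=S^{2k}\cup_\alpha e^{2k+2n}$, and there is a class
  $x\in\tilde R^{2k}(C)$ that restricts to $1$ on the bottom cell. By
  the definition of the $e$-invariant \cite[\S 7]{AdJ}, the group
  $\tilde K^0(C)$ has a basis $y_0,y_1$, corresponding to the two cells,
  with
  \[ \psi^p(y_0)\ =\ p^ky_0+p^k(p^n-1)r\cdot y_1\qquad\text{and}\qquad
    \psi^p(y_1)\ =\ p^{k+n}y_1\ , \]
  where $r\in\bQ$ represents $e_\bC(\alpha)$. The $p$-adic valuation of
  $r$ is $-s$ for some $1\leq s\leq k$.

  In $\tilde E^0(C)$ we have $\beta^kx=y_0+zy_1$ for some
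  $z\in\pi_0E$. The coefficient of $y_1$ in $\psi(\beta^kx)$ is
  \[ p^k(p^n-1)r+p^{k+n}\psi(z)\ , \]
  which is $p^{k-s}$ times a unit of $A$. We apply Lemma~\ref{lem:psi}
  to the external square of $x$ on $C\sm C$, for which $d=2k$, and we
  take the coefficient of $y_1\sm y_1$. It follows that $p^N$ is
  divisible by $p^{a+2k}$ in $A$, where $N=a+1+2k-2s<a+2k$. So
  $p^N(1-pz')=0$ for some $z'\in A$, and hence $p^N=0$. This is a
  contradiction.
\end{proof}

\section{Smash products of contractible
  \texorpdfstring{$\cW$}{W}-spaces}\label{sec:smash}

In this section we construct a family of $\cW$-spaces with contractible
values and compute their smash products. Each of them is a quotient by
$C_2$. The smash product of two of them is a quotient by
$C_2\times C_2$, and its homotopy comes from the fixed points of the
diagonal subgroup.

We write $\bar S^n$ for the sphere $S^n=\bR^n\cup\{\infty\}$ with the
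involution $v\mapsto -v$, and $\bar S^\infty$ for the union of these
spheres. The orbit space $Q_n=\bar S^n/C_2$ is the unreduced suspension
of $\bR P^{n-1}$. In particular, $Q_1$ is contractible, $Q_2\iso S^2$,
and $Q_n/Q_{n-1}\iso S^n$. We set $Q=\bar S^\infty/C_2$. From now on
homology has coefficients in $\bF_2$.

\begin{con}\label{con:Y}
  For a finite based $C_2$-CW complex $A$, we let $M_A$ be the reduced
  mapping cone of the morphism $\Map(A/C_2,-)\to\Map(A,-)$. This is a
  $\cW$-space with $C_2$-action, and we define
  \[ Y_A\ =\ (\bar S^\infty\sm M_A)/C_2\ . \]

  Let $B$ be a second such complex, $\Pi=C_2\times C_2$, and
  $\Delta\subset\Pi$ the diagonal subgroup. The group $\Pi$ acts on
  $T=\bar S^\infty\sm\bar S^\infty$ and on $M=M_A\sm M_B$, and
  $Y_A\sm Y_B\iso(T\sm M)/\Pi$. The inclusion of the objectwise fixed
  points $M^\Delta$ induces a morphism of $\cW$-spaces
  \[ \gamma\colon T/\Delta\sm M^\Delta\ \to\ Y_A\sm Y_B\ . \]
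  The space $T/\Delta$ is homeomorphic to $Q$. Its lowest reduced
  homology group is $H_2\iso\bF_2$, generated by the copy of $Q_2$ that
  comes from any plane in $\bR^\infty\oplus\bR^\infty$.
\end{con}

For a finite group, the space of based maps from a finite equivariant CW
complex to a finite complex has the equivariant homotopy type of an
equivariant CW complex \cite{Wan}. This property passes to mapping cones
and smash products. For the spaces considered below, equivariant
homotopy equivalences can therefore be detected on fixed points.

\begin{prop}\phantomsection\label{prop:smash}
  \begin{enumerate}[\em (i)]
  \item The values of $Y_A$ are contractible.
  \item The $\cW$-space $M^\Delta$ contains $\Map((A\sm B)/\Delta,-)$,
    and under this subobject it is equivalent to the mapping cone of
    \[ \Map((A\sm B)/\Pi,-)\ \to\ \Map((A\sm B)/\Delta,-)\ . \]
  \item Suppose that the spectrum $\bU M^\Delta$ has trivial homology
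    below degree $k$ and that $H_k(\bU M^\Delta)\iso\bF_2$. Then
    $\gamma$ induces an isomorphism
    \[ \bF_2\ \iso\ H_2(T/\Delta)\otimes H_k(\bU M^\Delta)\ \to\
      H_{k+2}(\bU(Y_A\sm Y_B))\ . \]
  \end{enumerate}
\end{prop}
\begin{proof}
  (i) The space $\bar S^\infty\sm M_A(K)$ is contractible because
  $\bar S^\infty$ is. Its fixed points form the mapping cone of the
  identity of $\Map(A/C_2,K)$, so they are contractible as well. Hence
  the space is equivariantly contractible, and its orbit space is
  contractible.

  (ii) By~\eqref{eq:representable}, $M$ is the iterated mapping cone of
  the square
  \[ \xymatrix{
      \Map((A\sm B)/\Pi,-)\ar[r]\ar[d] &
      \Map((A\sm B)/(C_2\times 1),-)\ar[d]\\
      \Map((A\sm B)/(1\times C_2),-)\ar[r] & \Map(A\sm B,-)\ . } \]
  Fixed points commute with mapping cones, and the $J$-fixed points of
  $\Map((A\sm B)/H,-)$ are $\Map((A\sm B)/HJ,-)$. For $J=\Delta$, the
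  upper and left maps of the square become identities, which proves the
  claim. For $J=\Pi$ all four maps become identities, so the values of
  $M^\Pi$ are contractible.

  (iii) The inclusion $T\sm M(K)^\Delta\to T\sm M(K)$ is a homeomorphism
  on the fixed points of $\Delta$ and of $\Pi$. For the other three
  subgroups $J$ of $\Pi$, the space $T^J$ is contractible. So the
  inclusion is a $\Pi$-homotopy equivalence, and it induces an
  objectwise equivalence
  \[ (T/\Delta\sm M^\Delta)/(\Pi/\Delta)\ \to\ Y_A\sm Y_B\ . \]
  The fixed points of $\Pi/\Delta$ on $T/\Delta\sm M(K)^\Delta$ are
  contractible, since they have $M(K)^\Pi$ as a smash factor. The orbit
  space is thus equivalent to the based homotopy orbit space. So
  $\gamma$ exhibits $\bU(Y_A\sm Y_B)$ as the homotopy orbit spectrum of
  an action of $C_2$ on $T/\Delta\sm\bU M^\Delta$. The lowest homology
  group of the latter spectrum is $\bF_2$, in degree $k+2$. The group
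  $C_2$ necessarily acts trivially on it, and the claim follows from the
  homotopy orbit spectral sequence.
\end{proof}

By the Freudenthal suspension theorem, $\bU\Map(K,-)$ is the
Spanier--Whitehead dual of $K$. So part (ii) determines the spectrum
$\bU M^\Delta$ in every example.

\begin{proof}[Proof of Theorem~\ref{thm:not-homotopical}]
  We take $A=B=(C_2)_+$. Then $\bU M^\Delta$ is the cofiber of the
  diagonal $\bS\to\bS\times\bS$, which is a sphere spectrum. By
  Proposition~\ref{prop:smash}, the morphism $Y_A\to\ast$ is a stable
  equivalence, while $H_2(\bU(Y_A\sm Y_A))\iso\bF_2$. So $Y_A\sm-$ does
  not preserve stable equivalences.

  The functors $\Map(A,-)$ and $\Map(A/C_2,-)$ are prolonged from
  representable $\Gamma$-sets, and $\bar S^\infty$ is the realization of
  a simplicial set with $C_2$-action. So the formula for $Y_A$ also
  defines a $\Gamma$-space $Y$ of simplicial sets whose prolongation is
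  $Y_A$. By Example~\ref{eg:FSPs}, the spectrum of $Y\sm Y$ is
  $\bU(Y_A\sm Y_A)$.
\end{proof}

\section{Coproducts of commutative FSPs}\label{sec:coproducts}

In this section we prove Theorem~\ref{thm:no-model}. We define a natural
operation on $\pi_0$ of a commutative FSP with values in the homology of
$Q$. Each value is carried by a finite subcomplex $Q_n$. If a coproduct
existed in the homotopy category, then it would provide a uniform bound
on $n$ for the product of two given classes. We use
Proposition~\ref{prop:smash} to show that there is no such bound.

We write $A_n$ for $S^n\sm S^n$ with the involution that interchanges
the factors. The coordinates $(v+w)/\sqrt2$ and $(v-w)/\sqrt2$ identify
$A_n$ with $S^n\sm\bar S^n$, and $A_n/C_2$ with $S^n\sm Q_n$.

\begin{con}\label{con:theta}
  Let $R$ be a commutative FSP, and let $z\in\pi_0R$ be represented by
  $\xi\colon S^n\to R(S^n)$ with $n\geq 2$. The square
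  $\xi\cdot\xi\colon A_n\to R(A_n)$ is equivariant. Its composite with
  $R(A_n)\to R(A_n/C_2)$ is therefore invariant, and it descends to a
  map
  \[ \bar\xi\colon S^n\sm Q_n\ \to\ R(S^n\sm Q_n)\ . \]
  By~\eqref{eq:assembly}, the restriction of $\bar\xi$ to $S^n\sm Q_2$
  represents an element of $\pi_2(R\sm Q_n)$. We write
  \[ \theta(z)\ \in\ \pi_2(R\sm Q) \]
  for its image. A homotopy of $\xi$ induces a homotopy of $\bar\xi$. If
  $\xi'\colon S^{n+1}\to R(S^{n+1})$ is the stabilization of $\xi$, then
  the restriction of $\bar\xi'$ to $S^{n+1}\sm Q_n$ is the stabilization
  of $\bar\xi$, followed by the map induced by $Q_n\subset Q_{n+1}$. So
  $\theta(z)$ depends only on $z$, and it is natural for morphisms of
  commutative FSPs.

  For $n\geq 2$ we write $\theta_n(z)$ for the image of $\theta(z)$ in
  $\pi_2(R\sm Q/Q_{n-1})$. By construction, every $z$ satisfies
  $\theta_n(z)=0$ for all sufficiently large $n$.
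\end{con}

\begin{con}[Models for the dual numbers]
  Let $D=\bS\vee\bS$ be the commutative FSP whose unit is the first
  summand and whose multiplication is trivial on the second one. Then
  $\pi_0D=\bZ[\epsilon]/(\epsilon^2)$.

  For $m\geq 1$ we set $X_m=S^m\sm\Map(S^m,-)$. The evaluation
  $X_m\to\bS$ is a stable equivalence by the Freudenthal suspension
  theorem. By~\eqref{eq:representable} we have
  $X_m\sm X_m\iso A_m\sm\Map(A_m,-)$, and the symmetry of the smash
  product corresponds to the diagonal involution. So the inclusions
  $A_m\subset S^m\sm\bar S^\infty$ and $\Map(A_m,-)\subset M_{A_m}$
  induce a morphism
  \[ X_m\sm X_m\ \to\ S^m\sm Y_{A_m} \]
  that is invariant under the symmetry. It defines a commutative FSP
  \[ D_m\ =\ \bS\ \vee\ X_m\ \vee\ (S^m\sm Y_{A_m}) \]
  in which the first summand is the unit and all other products of the
  last two summands are trivial. The evaluation on $X_m$ and the trivial
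  map on the last summand form a morphism of commutative FSPs
  $D_m\to D$. This is a stable equivalence by
  Proposition~\ref{prop:smash} (i). The preimage
  $\epsilon_m\in\pi_0D_m$ of $\epsilon$ is represented by the map
  $S^m\to X_m(S^m)$ that sends $s$ to $s\sm\id$.
\end{con}

\begin{prop}\label{prop:unbounded}
  For every $n\geq 2$, the product $\epsilon_{n-1}\epsilon_1$ in
  $\pi_0(D_{n-1}\sm D_1)$ satisfies
  $\theta_n(\epsilon_{n-1}\epsilon_1)\neq 0$.
\end{prop}
\begin{proof}
  We write $R=D_{n-1}\sm D_1$ and use the notation of
  Construction~\ref{con:Y} for $A=A_{n-1}$ and $B=A_1$. Then
  \[ R'\ =\ S^n\sm Y_A\sm Y_B\ \iso\ (S^n\sm T\sm M)/\Pi \]
  is a wedge summand of $R$. Shuffling coordinates identifies the
  $\Delta$-space $A\sm B$ with $A_n$, and it exhibits $A_n$ as a
  subspace of $S^n\sm T$. We have
  \[ (A\sm B)/\Delta\ \iso\ S^n\sm Q_n\qquad\text{and}\qquad
    (A\sm B)/\Pi\ \iso\ S^n\sm Q_{n-1}\sm Q_1\ \simeq\ \ast\ . \]
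  By Proposition~\ref{prop:smash} (ii), $\bU M^\Delta$ is the
  Spanier--Whitehead dual of $S^n\sm Q_n$. Its lowest homology group is
  $H_{-2n}\iso\bF_2$. The collapse map
  \[ \kappa\colon S^n\sm Q_n\ \to\ S^n\sm Q_n/Q_{n-1}\ \iso\ S^{2n} \]
  is a point of $M(S^{2n})^\Delta$, and the Hurewicz image of its class
  $[\kappa]\in\pi_{-2n}M^\Delta$ generates this group.

  The product $\epsilon_{n-1}\epsilon_1$ is represented by the map
  \[ \xi\colon S^n\ \to\ (X_{n-1}\sm X_1)(S^n)\ \iso\
    S^n\sm\Map(S^n,S^n)\ ,\quad s\ \longmapsto\ s\sm\id\ . \]
  By the definition of the multiplications, its square takes values in
  $R'(A_n)$ and sends $s\in A_n$ to the orbit of $s\sm\id_{A_n}$. The
  class $\theta_n(\epsilon_{n-1}\epsilon_1)$ is thus the image of the
  element
  \[ \omega\ \in\ \pi_2(R'\sm Q_n/Q_{n-1})\ \iso\ \pi_{2-n}R' \]
  that is represented by the restriction of $R'(\kappa)\circ\bar\xi$,
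  namely by
  \[ S^n\sm Q_2\ \to\ R'(S^{2n})\ ,\quad
    s\ \longmapsto\ (S^n\sm\gamma)(s\sm\kappa)\ . \]
  So $\omega$ is the $n$-fold suspension of
  $\gamma_*([Q_2]\sm[\kappa])$. By Proposition~\ref{prop:smash} (iii),
  its Hurewicz image is non-zero. The inclusions $R'\to R$ and
  $Q_n/Q_{n-1}\to Q/Q_{n-1}$ are injective on homology. Hence
  $\theta_n(\epsilon_{n-1}\epsilon_1)$ has non-zero Hurewicz image as
  well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:no-model}]
  Let $\mathcal H$ be the localization of the category of commutative
  FSPs at the stable equivalences. The ring $\pi_0R$ and the groups
  $\pi_2(R\sm Q/Q_{n-1})$ are functors of $R$ that invert stable
  equivalences. So they descend to $\mathcal H$, and so do the natural
  transformations $\theta_n$.

  Suppose that $i,j\colon D\to C$ exhibit $C$ as a coproduct of two
  copies of $D$ in $\mathcal H$. We set
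  $z=i_*(\epsilon)\cdot j_*(\epsilon)\in\pi_0C$ and choose $n\geq 2$
  with $\theta_n(z)=0$. The zig-zags
  \[ D\ \xla{\ \sim\ }\ D_{n-1}\ \to\ D_{n-1}\sm D_1
    \qquad\text{and}\qquad
    D\ \xla{\ \sim\ }\ D_1\ \to\ D_{n-1}\sm D_1 \]
  induce a morphism $C\to D_{n-1}\sm D_1$ in $\mathcal H$ that takes $z$
  to $\epsilon_{n-1}\epsilon_1$. So
  $\theta_n(\epsilon_{n-1}\epsilon_1)=0$, which contradicts
  Proposition~\ref{prop:unbounded}. Hence the coproduct does not exist.
  Since the homotopy category of a model category has finite coproducts,
  the stable equivalences are not the weak equivalences of any model
  structure.
\end{proof}

\end{document}
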